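\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Tracy--Widom fluctuations and a phase transition for cokernels of products of random triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a product of $N$ independent $n\times n$ triangular matrices with i.i.d.\ integer entries, and a prime $p$. For entries uniform modulo $p$, the ranks of the partial products form a discrete-time $q$-TASEP with $q=1/p$. We show that the fluctuations of this particle system persist for every entry distribution which gives the multiples of $p$ a probability in $(0,1)$. If $1\ll N\leqslant n^{1/6-\delta}$, the corank modulo $p$ has GUE Tracy--Widom fluctuations of order $N^{1/3}$, and erasing columns in a few factors produces the BBP transition. Along suitable sequences, the successive $p$-ranks of the cokernel converge jointly to the Airy point process. The main step is a comparison in total variation between the cokernel and a Hall--Littlewood measure.
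\end{abstract}

\noindent\textbf{\textit{Keywords---}} KPZ universality class, $q$-TASEP, random abelian groups, Tracy--Widom distribution, phase transition.

\section{Introduction and main result}

In the $q$-TASEP of Borodin and Corwin \cite{BC}, particles on $\Z$ move to the right at a rate proportional to $1-q^{\rm gap}$. Ferrari and Vet\H o \cite{FV} proved that their positions have Tracy--Widom fluctuations. Barraquand \cite{Bar} showed that finitely many slower particles produce the phase transition found by Baik, Ben Arous and P\'ech\'e \cite{BBP} for spiked covariance matrices. Both proofs use exact formulas, although the limit laws are expected to be universal. For Hermitian matrices, the passage from the solvable ensemble to general independent entries goes back to Soshnikov \cite{Sos}. Our purpose is to prove a theorem of this kind in which $q$-TASEP is the solvable ensemble.

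The relevant matrices are arithmetic ones. A uniform vector of an $\F_p$-vector space avoids a subspace of codimension $g$ with probability $1-p^{-g}$. Hence ranks of products of uniform triangular matrices evolve as a $q$-TASEP with $q=1/p$, by a mechanism familiar from network coding \cite{LMKE}. For other entry distributions the ranks are in general not Markovian, and no exact formula is available.

The corank modulo $p$ of an integer matrix is the first invariant of its cokernel, and much is known on universality of cokernels. A square matrix with independent entries obeys the Cohen--Lenstra law \cite{Map,Wood}. Van Peski \cite{VP} related products of Haar $p$-adic matrices to Hall--Littlewood processes. Nguyen and Van Peski proved universality for products of square matrices, first with a fixed number of factors \cite{NVP1} (see \cite{Lvov} for a quantitative version), then with a growing number \cite{NVP2}. The closest work to ours is that of M\'esz\'aros \cite{Mes1}, who treats a single triangular matrix with i.i.d.\ entries; see also \cite{Mes2,Mes3}. In these limit theorems the ranks have discrete fluctuations of order one.

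We show that products of triangular matrices lie in the KPZ class instead. To our knowledge these are the first Tracy--Widom, BBP and Airy limits for ranks or cokernels of matrices with general independent entries. As in the universality results for last passage percolation in thin rectangles \cite{BS,BM}, one dimension is at most a small power of the other. Here the approximating model is not Brownian: it retains the parameter $q$, and so do the constants in the limit theorem.

\subsection{The model}

Fix a prime $p$ and set $q=1/p$. Let $\xi$ be a random variable with values in $\Z$, or more generally in the $p$-adic integers $\Z_p$, such that
\begin{equation}\label{hyp}
0<\PP(p \text{ divides }\xi)<1 .
\end{equation}
Let $M_1,\dots,M_N$ be $n\times n$ upper triangular matrices whose entries on and above the diagonal are independent copies of $\xi$. Condition \eqref{hyp} only excludes the cases where these matrices are always invertible, or always zero, modulo $p$.

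Fix $m\geqslant 0$ and let $I\subset\{1,\dots,N-1\}$ have $m$ elements. For $i\in I$, each column of $M_i$ is \emph{marked} independently with probability $\varepsilon$. Let $A_i=M_iD_i$ be the matrix obtained by multiplying the marked columns by $p$, which erases them modulo $p$. For $i\notin I$ we have $A_i=M_i$. We study the cokernel and its ranks,
\[
G=\Z_p^n/A_1\cdots A_N\Z_p^n,\qquad r_j=\dim_{\F_p}\, p^{j-1}G/p^jG .
\]
Thus $r_1$ is the corank of $A_1\cdots A_N$ modulo $p$, and $(r_1,\dots,r_k)$ encodes the group $G/p^kG$. If $\xi$ is an integer, the cokernel over $\Z$ has the same ranks.

We call \emph{Haar model} the case where $\xi$ is uniform on $\Z_p$. In that case let $x_i(t)$ be the rank modulo $p$ of the upper left $t\times t$ corner of $A_1\cdots A_i$, with $x_0(t)=t$. Unless column $t$ of $M_i$ is marked, the last column of this corner is uniform in the image of the corner of $A_1\cdots A_{i-1}$. So, updating $i=1,2,\dots$ in turn,
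\[
x_i(t)=x_i(t-1)+1\quad\text{with probability}\quad(1-\varepsilon\one_{i\in I})\big(1-q^{x_{i-1}(t)-x_i(t-1)}\big).
\]
The points $x_i(t)-i$ form a discrete-time $q$-TASEP (a degeneration of the vertex models of \cite{CP}), with step initial condition and $m$ slower particles.

\subsection{Main result}

The law of $\xi$ enters through a single constant, of the same kind as in \cite{Mes1}.

\begin{defi}\label{defconst}
Let
\[
\chi=\lim_{n\to\infty}\frac{\EE\,|\ker (M_1 \bmod p)|}{(p-1)n}.
\]
The limit exists and is positive by Lemma \ref{lemchi}, and $\chi=q$ in the Haar model. With $T=\chi n/N$, define
\[
h(u)=u+\sum_{j\geqslant0}\frac{Tq^j}{u+Tq^j},\qquad u>0 .
\]
This function is strictly convex. Let $u_*$ be its minimizer and $\sigma=\big(u_*^2h''(u_*)/2\big)^{1/3}$.
\end{defi}

As $T\to\infty$, both $u_*$ and $\sigma$ stay in a compact subset of $(0,\infty)$, and $h(u_*)=\log_pT+O(1)$.

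\begin{defi}[Limit laws]\label{deflaws}
For $b\in\R$, let $F_{{\rm BBP},m,b}(x)=\det(1-\mathsf K_{m,b})_{L^2(x,\infty)}$, where
\[
\mathsf K_{m,b}(x_1,x_2)=\frac1{(2\pi i)^2}\int_{e^{-2i\pi/3}\infty}^{e^{2i\pi/3}\infty}\!dW\int_{e^{-i\pi/3}\infty}^{e^{i\pi/3}\infty}\!dZ\;
\frac{e^{Z^3/3-Zx_1}}{e^{W^3/3-Wx_2}}\Big(\frac{Z-b}{W-b}\Big)^m\frac1{Z-W},
\]
and the contour for $W$ passes between $b$ and the contour for $Z$. For $m=0$ this is the Tracy--Widom distribution $F_{\rm GUE}$, and the determinantal process with this kernel is the Airy point process. We write $F_m$ for the distribution function of the largest eigenvalue of an $m\times m$ GUE matrix with density proportional to $e^{-\mathrm{Tr}H^2/2}$. It is the Fredholm determinant on $(x,\infty)$ of the Hermite kernel
\begin{equation}\label{hermite}
\frac1{(2\pi i)^2}\oint_{|W|=1}dW\int_{2+i\R}dZ\;\frac{e^{Z^2/2-Zx_1}}{e^{W^2/2-Wx_2}}\Big(\frac ZW\Big)^m\frac1{Z-W}.
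\end{equation}
\end{defi}

Throughout, $\varepsilon=aN/n$, where $a$ may depend on $n$ but stays in a compact subset of $(0,\infty)$.

\begin{theorem}\label{main}
Assume \eqref{hyp}. Let $n,N\to\infty$ with $N\leqslant n^{1/6-\delta}$ for some $\delta>0$, and let $x\in\R$.
\begin{itemize}
\item If $m=0$ or $\limsup a/u_*<1$, then
\[
\PP\big(r_1\leqslant Nh(u_*)+x\sigma N^{1/3}\big)\longrightarrow F_{\rm GUE}(x).
\]
If moreover
\begin{equation}\label{phase}
\mathrm{dist}(\log_pT-\theta,\Z)=o(N^{-1/3})\quad\text{for some fixed }\theta\in\R,
\end{equation}
then for every $k$ the vector $\big((r_j-Nh(u_*))/(\sigma N^{1/3})\big)_{j\leqslant k}$ converges in law to the $k$ largest points of the Airy point process.
\item If $m\geqslant1$ and $\sigma N^{1/3}(a/u_*-1)\to b\in\R$, then
\[
\PP\big(r_1\leqslant Nh(u_*)+x\sigma N^{1/3}\big)\longrightarrow F_{{\rm BBP},m,b}(x).
\]
\item If $m\geqslant1$ and $\liminf a/u_*>1$, then
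\[
\PP\big(r_1\leqslant Nh(a)+x\sqrt{ah'(a)N}\big)\longrightarrow F_m(x).
\]
\end{itemize}
\end{theorem}

The universality is contained in the following comparison, in which $N$ need not be large.

\begin{theorem}\label{comparison}
Assume \eqref{hyp}, and fix $k\geqslant1$ and $\delta>0$. Let $G'$ be the cokernel in the Haar model with the same $N$ and $I$, with size $n'=\lfloor p\chi n\rfloor$ and marking probability $\varepsilon'=\varepsilon/(p\chi)$. For $n$ large enough and all $1\leqslant N\leqslant n^{1/6}$, the isomorphism classes of $G/p^kG$ and $G'/p^kG'$ are at total variation distance at most $N^3n^{-1/2+\delta}$.
\end{theorem}

\begin{rem}
Condition \eqref{phase} holds when $N=\lfloor\chi np^{-\theta-j_n}\rfloor$ with integers $j_n$, so it is compatible with any order of growth of $N$. It is used only in Section \ref{secairy}, where we quote a theorem stated for a fixed slope. We do not claim that the exponent $1/6$ is optimal.
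\end{rem}

\begin{rem}
We do not use moments of cokernels. We reveal the columns of all the factors simultaneously and follow the kernels of the partial products, together with the maps between them. This diagram changes rarely. Each possible change has the same rate as in the Haar model, up to a factor which depends only on a few entries near the diagonal and averages to $p\chi$. The first columns, where changes are frequent and not universal, are handled by reading the matrices backwards.
\end{rem}

\section{The Haar model}\label{sechaar}

We write $P_\lambda,Q_\lambda$ for the Hall--Littlewood functions with parameter $q$. This section is a triangular version of the link between $p$-adic matrices and these functions used in \cite{VP}.

Let $\cB$ be the group of invertible upper triangular $n\times n$ matrices over $\Z_p$. A \emph{lattice} is a submodule $L\subset\Z_p^n$ of finite index. Its \emph{type} is the partition $\lambda$ such that $\Z_p^n/L\simeq\bigoplus_i\Z/p^{\lambda_i}\Z$. The ranks of this group are the column lengths $\lambda_j'$. We can write $L=A\Z_p^n$ with $A$ upper triangular, unique up to right multiplication by $\cB$. Let $d(L)=d(A)=(d_1,\dots,d_n)$ be the valuations of the diagonal entries of $A$, and $\omega(L)=q^{\sum_t(n-t)d_t}$. The formula for the Satake transform \cite[III.3 and V.3]{Mac} reads
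\begin{equation}\label{satake}
\sum_{L\text{ of type }\lambda}\omega(L)\,x^{d(L)}=q^{\sum_i(i-1)\lambda_i}P_\lambda(x_1,\dots,x_n).
\end{equation}
For instance, the lattices of type $(1^j)$ with a given $d$ form a single $\cB$-orbit, a Schubert cell with $q^{j(j-1)/2}/\omega(L)$ elements.

\begin{defi}
A random nonsingular upper triangular matrix $A$ over $\Z_p$ is \emph{spherical} if its law is invariant under right multiplication by $\cB$, and $\PP(A\Z_p^n=L)=\omega(L)f_A(\Z_p^n/L)$ for a function $f_A$ on isomorphism classes of groups.
\end{defi}

\begin{lem}\label{lemspherical}
\begin{enumerate}
\item If $A,A'$ are independent and spherical, then $AA'$ is spherical and has the law of $A'A$.
\item In the Haar model, $A_1\cdots A_iU$ is spherical, where $U$ is an independent uniform element of $\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
If $L\subset L'=A\Z_p^n$, then $\Z_p^n/A^{-1}L\simeq L'/L$ and $\omega(A^{-1}L)=\omega(L)/\omega(L')$. Hence, with $H=\Z_p^n/L$,
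\[
\PP(AA'\Z_p^n=L)=\omega(L)\sum_{H'\subset H}f_A(H/H')f_{A'}(H').
\]
The sum is symmetric in $A,A'$ by duality of finite abelian groups. A right invariant law is determined by the law of the lattice, which proves 1.

Let $M$ be a Haar triangular matrix and $L=A\Z_p^n$. The measure of $A\cB$ is
\[
\PP(M\Z_p^n=L)=(1-q)^n\prod_{s\leqslant t}q^{d_s}=(1-q)^n\,\omega(L)/|\Z_p^n/L|,
\]
so $M$ is spherical. For independent uniform $U,U'\in\cB$, the matrix $UD_iU'$ is spherical by the count of Schubert cells above. Since the law of $M$ is invariant under $\cB$ on both sides, such matrices $U,U'$ can be inserted in the product, and 2 follows from 1.
\end{proof}

\begin{prop}\label{propHL}
In the Haar model, the type of the cokernel has law proportional to $P_\lambda(1^n)Q_\lambda(\pi)$. Here $\pi$ is the specialization with ordinary variables $q,q^2,q^3,\dots$, each repeated $N$ times, and $m$ dual variables equal to $\beta=\varepsilon/(1-\varepsilon)$. Equivalently,
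\begin{equation}\label{cauchy}
\sum_\lambda P_\lambda(x)Q_\lambda(\pi)=\prod_{t}F(x_t),\qquad F(x)=(1-qx)^{-N}(1+\beta x)^m .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{satake}, if $A$ is spherical and $\EE\,x^{d(A)}=\sum_\lambda c_\lambda P_\lambda(x)$, then the type is $\lambda$ with probability $c_\lambda P_\lambda(1^n)$. For our product the $d_t$ are independent, with generating function $F(x)/F(1)$.
\end{proof}

\section{Comparison with the Haar model}

In this section we prove Theorem \ref{comparison}. We fix $k$ and work over $R=\Z/p^k\Z$. We may assume that $\delta$ is small. A quantity is \emph{negligible} if it is $O(n^{-D})$ for every $D$, and an event has \emph{overwhelming probability} if its complement has negligible probability.

We take the matrices $M_i$ infinite and look at their $t\times t$ corners, always with $t=O(n)$. We also allow \emph{mixed} models, in which the entries are independent, each distributed either as $\xi$ or uniformly, and the marks are independent with probabilities $O(N/n)$. By \eqref{hyp} there is $\rho\in(0,1)$ such that every entry $X$ satisfies
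\[
\PP(X\equiv c \bmod p)\leqslant\rho\quad\text{for all }c,\qquad|\EE\,\psi(X)|\leqslant\rho\quad\text{for all nontrivial characters }\psi\text{ of }R .
\]

\subsection{The diagram of kernels}

Let $V_t=Re_1\oplus\dots\oplus Re_t$, and let $\cF_t$ be generated by the first $t$ columns of all factors and their marks. Set $K_0(t)=0$ and
\[
K_i(t)=\{z\in V_t:A_1\cdots A_iz=0\}=\{z\in V_t:A_iz\in K_{i-1}(t)\}.
\]
By the Smith normal form, $K_N(n)\simeq G/p^kG$. The \emph{state} $S_t$ is the isomorphism class of the diagram
\[
0=K_0(t)\xleftarrow{A_1}K_1(t)\xleftarrow{A_2}\cdots\xleftarrow{A_N}K_N(t).
\]
The last coordinate embeds $K_i(t)/K_i(t-1)$ in $R$, so this quotient is cyclic. We say that \emph{level $i$ jumps at time $t$} if it is nonzero, that is, if
\begin{equation}\label{jump}
p^{k-1}A_ie_t\in A_iV_{t-1}+K_{i-1}(t).
\end{equation}

\begin{defi}\label{defchain}
For a diagram $S$ of finite $R$-modules as above, let
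\[
C_i=\{(g,g')\in K_i\times K_{i-1}:\ p^{k-1}g=0,\ A_ig=pg'\}.
\]
For $(g,g')\in C_i$, let $S^{i,g,g'}$ be obtained by replacing $K_i$ with $(K_i\oplus Rz)/R(pz-g)$, in which $K_i$ has index $p$, and setting $A_iz=g'$. With $\kappa=\varepsilon/\chi=\varepsilon'/q$, define
\[
\cL_if(S)=\frac1{|K_i|}\sum_{(g,g')\in C_i}\big(f(S^{i,g,g'})-f(S)\big),\qquad
\cL f(S)=\sum_{i=1}^N\cL_if(S)+\kappa\sum_{i\in I}\big(f(S^{i,0,0})-f(S)\big).
\]
We write $\Lambda_i(S)=|C_i|/|K_i|$ and $\Lambda=\sum_i\Lambda_i$.
\end{defi}

For $k=1$ we have $\Lambda_i=q^{\dim K_i-\dim K_{i-1}}$, and the dimensions are the heights of a zero-range process with exponential rates.

Let $X^i\in V_t$ be the $t$-th column of $M_i$, and consider the event
\[
E_i=\{p^{k-1}X^i\in A_iV_{t-1}+K_{i-1}(t-1)\}.
\]
For $(g,g')$ in the set $C_i$ of the diagram at time $t-1$, let
\[
\nu_i(g,g')=\#\{v\in V_{t-1}:\ pv=g,\ p^{k-1}X^i+A_iv=g'\}.
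\]
The vectors $v$ such that $p^{k-1}X^i+A_iv\in K_{i-1}(t-1)$ form a coset of $K_i(t-1)$ if $E_i$ occurs, and there are none otherwise. Each of them gives an element of $C_i$. Hence
\begin{equation}\label{count}
\sum_{(g,g')\in C_i}\nu_i(g,g')=|K_i(t-1)|\,\one_{E_i}.
\end{equation}
As $p^{k-1}g=0$, we can write $g=pv_0$ with $v_0$ supported within the support of $g$. Then $g'-A_iv_0$ is killed by $p$, so it equals $p^{k-1}w$ with $w\in\F_p^t$. Thus $\nu_i(g,g')$ is the number of $v'\in\F_p^{t-1}$ with $X^i+A_iv'\equiv w$ modulo $p$. Fourier inversion gives
\begin{equation}\label{fourier}
\nu_i(g,g')=q\sum_{y\in\F_p^t:\ y\cdot A_ie_s\equiv0\ \forall s<t}\mathbf e\big(y\cdot(X^i-w)\big),\qquad \mathbf e(c)=e^{2\pi\sqrt{-1}\,c/p}.
\end{equation}
If $X^i$ is uniform, the conditional mean of \eqref{fourier} is $q$, so that $\PP(E_i\mid\cF_{t-1})=q\Lambda_i(S_{t-1})$. Computing this probability directly, we get an identity which holds for every realization of the matrices:
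\begin{equation}\label{rate}
\Lambda_i(S_t)=q^{\mathrm{fr}\left(V_t/(A_iV_t+K_{i-1}(t))\right)},\qquad\text{where}\quad \mathrm{fr}(H)=\dim_{\F_p}p^{k-1}H .
\end{equation}
Note that $\mathrm{fr}$ does not increase under quotients, and decreases by at most one in a quotient by a cyclic submodule.

\subsection{Estimates on a single factor}

\begin{lem}\label{lemcorank}
The corank modulo $p$ of an $\ell\times\ell$ diagonal block of $M_i$ is at least $j$ with probability at most $\ell^j\rho^{j^2/2}$. Consequently $\log_p|K_i(t)|$ has mean $O(N\log n)$, and is at most $N\log^2n$ with overwhelming probability.
\end{lem}

\begin{proof}
The corank of the successive corners goes from $c-1$ to $c$ only if the new column lies in a given subspace of codimension $c$. In such a subspace some $c$ coordinates are determined by the others, so this has probability at most $\rho^c$ (the argument is Odlyzko's \cite{Odl}). A union bound over the times of the first $j$ increases gives the first claim. The second follows because $\log_p|K_i(t)|$ is at most the number of marks plus $k$ times the sum of the coranks of $M_1,\dots,M_i$.
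\end{proof}

Let $|y|$ be the number of nonzero coordinates of $y$. Define
\[
W^i_t=\sum_{y\in R^t:\ y\cdot A_ie_s=0\ \forall s<t}\rho^{|y|},
\]
and let $W^i_{t,\ell}$ be the same sum restricted to vectors supported in $(t-\ell,t]$. If $H$ is a submodule with $A_iV_{t-1}\subset H\subset V_t$, Fourier inversion on $V_t/H$ shows that, conditionally on $\cF_{t-1}$ and on the other factors,
\begin{equation}\label{hazard}
\PP(X^i\in H)\leqslant W^i_t/|V_t/H| .
\end{equation}
We set $\ell_0=\lceil\log^2n\rceil$.

\begin{lem}\label{lemW}
There are $C,c>0$ such that $\EE[W^i_t-W^i_{t,\ell}]\leqslant Ce^{-c\ell}$ for all $\ell\geqslant1$. Every fixed moment of $W^i_{t,\ell_0}$ is $n^{o(1)}$. In particular $\EE[W^i_t;\,W^i_t>n^\delta]$ is negligible for every $\delta>0$.
\end{lem}

\begin{proof}
By independence of the columns, the contribution of $y$ to $\EE W^i_t$ is $\rho^{|y|}\prod_{s<t}\PP(y\cdot A_ie_s=0)$. Fix a large integer $b_0$. To a prefix $(y_1,\dots,y_s)$ we associate the vector $\mathbf b=(b_1\leqslant\dots\leqslant b_k)$ given by
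\[
b_j=\min\big(b_0,\ \#\{u\leqslant s:y_u\notin p^jR\}\big).
\]
If $c\in R$ has order $p^j$, then $cy_u\neq0$ exactly when $y_u\notin p^jR$. Therefore
\[
\PP(y\cdot A_ie_s=0)\leqslant \Pi(\mathbf b):=O(N/n)+p^{-k}\Big(1+\sum_{j=1}^k(p^j-p^{j-1})\rho^{b_j}\Big),
\]
where the first term accounts for a mark. So the sum over $y$ is bounded using a transfer matrix on the finite set of nonzero vectors $\mathbf b$. This matrix is triangular, because $\mathbf b$ is nondecreasing in $s$.

Let us bound its diagonal entries. If exactly $d$ coordinates of $\mathbf b$ are smaller than $b_0$, a new letter leaves $\mathbf b$ unchanged if and only if it lies in $p^dR$. The diagonal entry is then $(1+\rho(p^{k-d}-1))\Pi(\mathbf b)$. For $d<k$ we use $\Pi(\mathbf b)\leqslant p^{d-k}+\rho^{b_0}+O(N/n)$, and for $d=k$ we use $b_k\geqslant1$. In both cases the entry is at most
\[
\rho+(1-\rho)q+p^k\rho^{b_0}+O(N/n),
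\]
which is smaller than $1$, uniformly in large $n$, if $b_0$ is large. The powers of the matrix thus decay exponentially. The vectors $y$ whose first nonzero coordinate is $t-j$ contribute at most $Ce^{-cj}$, which gives the first claim.

Next, $W^i_{t,\ell_0}$ is at most the number of its terms, hence at most $p^{k(1+c')+c''}$. Here $c'$ is the corank modulo $p$ of the block of $M_i$ with indices in $(t-\ell_0,t)$, and $c''$ is the number of marks in this block. By Lemma \ref{lemcorank}, each moment is $\exp(O(\log^2\ell_0))=n^{o(1)}$. The last claim follows by Markov's inequality.
\end{proof}

\begin{lem}\label{lemchi}
Let $\chi_t=\EE\,\#\{v\in\F_p^{t-1}:M_1(e_t+v)\equiv0\}$, for entries distributed as $\xi$. Then $\chi_t=\chi+O(e^{-ct})$, and $\chi\geqslant q\,\PP(p\mid\xi)>0$.
\end{lem}

\begin{proof}
Use \eqref{fourier} with $w=0$ and no marks. The vectors $y$ supported in $(t-\ell,t]$ contribute exactly $\chi_\ell$ to $\chi_t$, and the others contribute $O(e^{-c\ell})$ by Lemma \ref{lemW}. So $\chi_t$ converges exponentially fast. Its limit is $\chi$ since $\EE|\ker (M_1\bmod p)|=1+(p-1)\sum_{t\leqslant n}\chi_t$.

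For the lower bound, work modulo $p$ and condition on the first $t$ columns, whose kernel we call $K$. Let $X$ be column $t+1$, and let $X'$ be column $t+2$ without its diagonal entry. These two vectors are i.i.d. By the Cauchy--Schwarz inequality, they have the same image in $\F_p^{t+1}/M_1\F_p^t$ with probability at least $1/(p|K|)$. If in addition the diagonal entry vanishes, there are $|K|$ kernel vectors in $e_{t+2}-e_{t+1}+\F_p^t$. Hence $\chi_{t+2}\geqslant q\,\PP(p\mid\xi)$.
\end{proof}

\subsection{Bounds on the jump rate}

We need a bound on $\Lambda$ in mean for general entries, and a bound with overwhelming probability in the Haar model.

\begin{lem}\label{lemmean}
If all entries have the same law and all marks the same probability, then $\EE\Lambda(S_t)\leqslant CN^2\log n/t$.
\end{lem}

\begin{proof}
Let $J_i(t)$ be the probability that level $i$ jumps at time $t$. Deleting the first coordinate of a kernel vector gives a kernel vector for the matrices deprived of their first row and column. Hence $J_i(t+1)\leqslant J_i(t)$, and
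\[
tJ_i(t)\leqslant\EE\log_p|K_i(t)|\leqslant CN\log n .
\]
Now define $X,X'$ from $M_i$ as in the previous proof. Given $\cF_t$, the image of $p^{k-1}X$ in $V_{t+1}/(A_iV_t+K_{i-1}(t))$ takes at most $p/\Lambda_i(S_t)$ values, by \eqref{rate}. So it coincides with that of $p^{k-1}X'$ with probability at least $q\Lambda_i(S_t)$. Suppose that in addition neither column is marked and $p$ divides the diagonal entry of column $t+2$. Then $K_i(t+2)$ meets $p^{k-1}(e_{t+2}-e_{t+1})+V_t$. Thus $\EE\Lambda_i(S_t)\leqslant CJ_i(t+2)$, and we sum over $i$.
\end{proof}

The next proof adds a very slow particle in front and then moves it to the back, in the spirit of the interchangeability of queues in series \cite{Web}.

\begin{lem}\label{lemapriori}
In the Haar model, for every $\delta>0$, with overwhelming probability $\Lambda(S_t)\leqslant N^2n^\delta/t$ for all $t\leqslant Cn$.
\end{lem}

\begin{proof}
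It is enough to prove $\Lambda_i(S_t)\leqslant Nn^\delta/t$ with overwhelming probability, uniformly in $i$ and $t$. As $\Lambda_i\leqslant1$, we may assume $t\geqslant Nn^\delta$. All matrices below are $t\times t$. Set
\[
\ell=\lfloor t/(Nn^{\delta/2})\rfloor,\qquad s=\lceil N\log^3n\rceil,\qquad j=\lceil\sqrt{\log n}\rceil .
\]

\emph{Step 1: with overwhelming probability, level $i-1$ has at most $j$ jumps in $(t-\ell,t]$.} For a triangular matrix $P$, let $\mathcal J(P)$ be the set of $u\in(t-\ell,t]$ such that $Pz=0$ for some $z\in V_u$ with $z_u\neq0$. The jump times in question form $\mathcal J(P)$ for the spherical matrix $P=A_1\cdots A_{i-1}U$. Let $A$ be an independent spherical matrix such that $f_A$ is supported on the group $R^s$. We have $\mathcal J(P)\subset\mathcal J(AP)$, and $AP$ has the law of $PA$ by Lemma \ref{lemspherical}. So it suffices to bound $|\mathcal J(PA)|$.

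By \eqref{satake} the generating function of $d(A)$ is symmetric, so $d(A)$ is exchangeable. Its coordinates are at most $k$ and their sum is $ks$. The set $\Sigma=\{u\in(t-\ell,t]:d_u(A)>0\}$ therefore has more than $j$ elements with probability at most $(ks\ell/t)^j$, which is negligible. We condition on $A$ and assume $|\Sigma|\leqslant j$. The image of $V_{t-\ell}$ in $V_t/AV_t\simeq R^s$ then has index at most $p^{kj}$. Hence the image of $p^{k-1}V_{t-\ell}$ has at least $p^{s-kj}$ elements.

If $u\in\mathcal J(PA)\setminus\Sigma$, then the entry $A_{uu}$ is a unit, and there is $x\in V_u\cap AV_t$ with $x_u\neq0$ and $Px=0$. Let $v$ be uniform in $\Z_pe_1+\dots+\Z_pe_{u-1}$. By right invariance, the law of $\ker P$ is preserved by the map $x\mapsto x+x_uv$. For each $x$ with $x_u\neq0$, the vector $x_uv$ is uniform on a module containing $p^{k-1}V_{t-\ell}$, so
\[
\PP(x+x_uv\in AV_t)\leqslant q^{s-kj}.
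\]
Since $|\ker P|\leqslant p^{N\log^2n}$ with overwhelming probability, a union bound over $x$ and $u$ gives $\mathcal J(PA)\subset\Sigma$ with overwhelming probability.

\emph{Step 2: a single block.} Let $\phi$ be the value of $\mathrm{fr}$ on the cokernel over $R$ of an $\ell\times\ell$ Haar triangular matrix. We claim that $q^\phi\leqslant\log^3n/\ell$ with overwhelming probability. For one unmarked factor, the cokernels of the corners are isomorphic to their kernels, which increase. By \eqref{rate}, the conditional jump probabilities are then nonincreasing. On the event $q^\phi>\log^3n/\ell$ they all exceed $q\log^3n/\ell$. Comparing with a binomial variable, on this event there are at least $(q/2)\log^3n$ jumps, up to negligible probability. This has negligible probability by Lemma \ref{lemcorank}.

\emph{Step 3.} The module $V_t/(A_iV_t+V_{t-\ell})$ surjects onto the cokernel of the last $\ell\times\ell$ block of $M_i$. By Step 1, $K_{i-1}(t)$ is generated modulo $V_{t-\ell}$ by $j$ elements. By \eqref{rate} and Step 2,
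\[
\Lambda_i(S_t)\leqslant p^j\log^3n/\ell\leqslant Nn^\delta/t .\qedhere
\]
\end{proof}

\subsection{Markov approximation}

Given $\Theta\in[N/n,1]$, we call a state \emph{good} if $\Lambda(S)\leqslant\Theta$. Let $(\mathcal P_s)_{s\geqslant0}$ be the semigroup of the chain with generator $\cL$, stopped when it leaves the good states.

\begin{prop}\label{propmarkov}
Consider a mixed model and times $t_1<t_2\leqslant Cn$. Assume that the entries with both indices in $(t_1,t_2]$ are either all distributed as $\xi$, in which case we set $\chi_*=\chi$, or all uniform, in which case we set $\chi_*=q$. Assume that the marks in $(t_1,t_2]$ have probability $\chi_*\kappa$. Let $\tau$ be the first time $t\geqslant t_1$ such that $S_t$ is not good. Then, for every $\delta>0$, $n$ large enough and every function $f$ with values in $[0,1]$,
\[
\big|\EE f(S_{t_2\wedge\tau})-\EE\,\mathcal P_{\chi_*(t_2-t_1)}f(S_{t_1})\big|\leqslant n^\delta\big(\Theta+\Theta^2(t_2-t_1)\big).
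\]
\end{prop}

\begin{proof}
Let $f_t=\mathcal P_{\chi_*(t_2-t)}f$. The stopped chain has rates $O(\Theta)$. Hence $f_{t-1}-f_t=\chi_*\cL f_t+O(\Theta^2)$ on good states, and $f_{t-1}=f_t$ on the others. By telescoping, the difference to be bounded is $\sum_{t_1<t\leqslant t_2}(\Delta_t+O(\Theta^2))$, where
\[
\Delta_t=\EE\Big[\one_{\tau\geqslant t}\big(f_t(S_t)-f_t(S_{t-1})-\chi_*\cL f_t(S_{t-1})\big)\Big].
\]
Put $\Omega=n^{\delta/3}$. By Lemma \ref{lemW}, the event that some $W^i_t$ exceeds $\Omega$ contributes a negligible amount to every expectation below, and we disregard it.

\emph{Step 1: one column.} We condition on $\cF_{t-1}$, with $S_{t-1}$ good. The events $E_i$ and the events that column $t$ of a factor is marked are independent. By \eqref{hazard} and \eqref{rate} we have $\PP(E_i)\leqslant\Omega\Lambda_i$, so their probabilities sum to $O(\Omega\Theta)$. If none occurs, \eqref{jump} shows by induction on $i$ that no level jumps. Thus
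\begin{equation}\label{crude}
\PP(\text{some level jumps at time }t\mid\cF_{t-1})=O(\Omega\Theta).
\end{equation}
The mean number of pairs of these events which occur is $O(\Omega^2\Theta^2)$. Suppose that exactly one occurs, at level $i$. Then level $i$ jumps and the lower levels do not. Two more possibilities must be excluded.

First, $K_i(t)/K_i(t-1)$ could have order at least $p^2$. This means $k\geqslant2$ and $p^{k-2}A_ie_t\in A_iV_{t-1}+K_{i-1}(t-1)$. For a marked column this would force $E_i$, a second event. For an unmarked column it has probability at most $\Omega\Lambda_i^2$ by \eqref{hazard}, because $|p^{k-2}H|\geqslant|p^{k-1}H|^2$ for every finite $R$-module $H$.

Second, level $i+1$ could jump. Since $K_i(t)/K_i(t-1)$ is cyclic, \eqref{jump} and \eqref{hazard} bound the probability of this, given the new columns of the first $i$ factors, by $\Omega\Lambda_{i+1}$. If level $i+1$ does not jump, neither do the higher levels.

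Summed over $i$, these two possibilities have probability $O(\Omega^2\Theta^2)$. Outside them, a mark gives $S_t=S_{t-1}^{i,0,0}$, with new generator $p^{k-1}e_t$. The event $E_i$ gives $S_t=S_{t-1}^{i,g,g'}$ for every pair with $\nu_i(g,g')>0$, with new generator $p^{k-1}e_t+v$. By \eqref{count}, writing $S=S_{t-1}$,
\begin{multline}\label{onestep}
\EE[f_t(S_t)-f_t(S)\mid\cF_{t-1}]=\sum_i\sum_{(g,g')\in C_i}\frac{\EE[\nu_i(g,g')\mid\cF_{t-1}]}{|K_i|}\big(f_t(S^{i,g,g'})-f_t(S)\big)\\
+\chi_*\kappa\sum_{i\in I}\big(f_t(S^{i,0,0})-f_t(S)\big)+O(\Omega^2\Theta^2).
\end{multline}

\emph{Step 2: averaging.} For $t\leqslant t_1+\ell_0$ we only use $\Delta_t=O(\Omega\Theta)$, which follows from \eqref{crude}. Let $t>t_1+\ell_0$, put $s=t-\ell_0$, and let $\mathcal N$ be the event that no level jumps at times $s+1,\dots,t-1$. On $\mathcal N$ there is no mark at these times, and all the kernels at time $t-1$ lie in $V_s$. So the vector $w$ in \eqref{fourier} is supported in $[1,s]$, and $y\cdot w=0$ for every $y$ supported in $(s,t]$. We identify $y\in\F_p^t$ with $p^{k-1}y\in R^t$ to bound the other terms. On $\mathcal N$ this gives, for all $(g,g')$,
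\[
\big|\EE[\nu_i(g,g')\mid\cF_{t-1}]-Z^i\big|\leqslant W^i_t-W^i_{t,\ell_0},\qquad Z^i=q\sum_y\EE\,\mathbf e(y\cdot X^i).
\]
The last sum runs over $y\in\F_p^t$ supported in $(s,t]$ such that $y\cdot M_ie_u\equiv0$ for $s<u<t$.

The variable $Z^i$ does not depend on $(g,g')$ and is independent of $\cF_s$. Its mean is $\chi_*$ up to a negligible error, by Lemma \ref{lemchi}. By Lemma \ref{lemW} for an unmarked factor, the event $|Z^i|>\Omega$ can also be disregarded.

By \eqref{crude}, $\PP(\tau>s,\ \mathcal N^c)=O(\ell_0\Omega\Theta)$. On $\mathcal N$ we have $S_{t-1}=S_s$, and $\tau\geqslant t$ is equivalent to $\tau>s$. The sums in \eqref{onestep} are $O(\Omega\Theta)$. We can therefore insert $\one_{\mathcal N}$, replace $S_{t-1}$ by $S_s$, and remove $\one_{\mathcal N}$ again, to obtain
\[
\Delta_t=\EE\Big[\one_{\tau>s}\sum_i(Z^i-\chi_*)\,\cL_if_t(S_s)\Big]+O(\ell_0\Omega^2\Theta^2).
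\]
The expectation is negligible by independence. Summing over $t$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{comparison}}

Let $t_0=\lceil Nn^{1/2}\rceil$. We introduce a \emph{hybrid} model of size $t_0+n$. In each factor, the first $t_0$ rows have uniform entries and the other rows have entries distributed as $\xi$. Marks have probability $\varepsilon'$ in the first $t_0$ columns and $\varepsilon$ in the others.

\emph{The hybrid model and the original model.} Reflect the hybrid product $M_1D_1M_2\cdots D_{N-1}M_N$ in the antidiagonal. This preserves the isomorphism class of the cokernel. It gives a mixed model, with $I$ replaced by $\{N-i:i\in I\}$, in which the first $n$ columns have entries distributed as $\xi$ and the last $t_0$ columns are uniform. Its $n\times n$ corner is the reflection of the original model, so its kernel $K_N(n)$ has the law of $G/p^kG$, up to isomorphism.

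As long as the state is still $S_n$, a step with uniform columns causes a jump with probability at most $q\Lambda(S_n)+m\varepsilon'$. By Lemma \ref{lemmean}, the state changes between times $n$ and $n+t_0$ with probability $O(t_0N^2\log n/n)$. The same bound holds for the Haar model between times $n'$ and $n'+t_0$.

\emph{The hybrid model and the Haar model.} It remains to compare the state of the unreflected hybrid model at time $t_0+n$ with that of the Haar model at time $t_0+n'$. Let $s_j=2^jt_0$ for $j<J$ and $s_J=t_0+n'$, where $s_{J-1}<s_J\leqslant2s_{J-1}$. Let $\tilde s_j=t_0+\lfloor(s_j-t_0)/(p\chi)\rfloor$ for $j<J$ and $\tilde s_J=t_0+n$. Then
\[
q(s_{j+1}-s_j)=\chi(\tilde s_{j+1}-\tilde s_j)+O(1).
\]
Let $\mathsf d_j$ be the total variation distance between the Haar state at time $s_j$ and the hybrid state at time $\tilde s_j$. We have $\mathsf d_0=0$.

Apply Proposition \ref{propmarkov} to both models on the $j$-th interval, with $\Theta_j=N^2n^\delta/s_j$. Changing the time of $\mathcal P$ by $O(1)$ costs $O(\Theta_j)$. So the two stopped states are at distance at most $\mathsf d_j+CN^4n^{3\delta}/s_j$. Couple them optimally. By Lemma \ref{lemapriori}, the stopped Haar state is good with overwhelming probability. When the two stopped states are equal and good, neither process has been stopped. Hence
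\[
\mathsf d_{j+1}\leqslant\mathsf d_j+CN^4n^{3\delta}/s_j,\qquad\text{and so}\qquad \mathsf d_J=O(N^4n^{3\delta}/t_0).
\]
The total error is $O(t_0N^2\log n/n+N^4n^{3\delta}/t_0)=O(N^3n^{-1/2+3\delta})$, and $\delta$ is arbitrary. \qed

\section{Asymptotic analysis}

By Theorem \ref{comparison}, it is enough to prove Theorem \ref{main} for the columns $\lambda_j'$ of the partition of Proposition \ref{propHL}, with parameters $n'$ and $\beta=\varepsilon'/(1-\varepsilon')$. We set
\[
B=n'/N,\qquad\alpha_j=Bq^{j+1}=Tq^j(1+O(1/n)),\qquad a'=B\beta=a+O(N/n).
\]
We fix an index $j_0=j_0(n)$ such that $\alpha=\alpha_{j_0}$ stays in a compact subset of $(0,\infty)$. For use in Section \ref{secairy}, let $\pi_y$ be the specialization obtained from $\pi$ by giving the variable $q^{j_0+1}$ multiplicity $N+y$. In the estimates below, $\lambda$ has law proportional to $P_\lambda(1^{n'})Q_\lambda(\pi_y)$ and $y=O(N^{2/3})$. The Haar model is the case $y=0$.

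With $w_j=1+(y/N)\one_{j=j_0}$, define
\[
\varphi(u)=B\log(1+u/B)-\sum_{j\geqslant0}w_j\log(1+\alpha_j/u),\qquad\psi(u)=(a'/u;q)_\infty^m,
\]
where $(z;q)_\infty=\prod_{j\geqslant0}(1-q^jz)$, and for $l,l'\in\Z$,
\begin{equation}\label{kernel}
\mathsf K(l,l')=\frac1{(2\pi i)^2}\oint\!\!\oint e^{N(\varphi(u)-\varphi(v))}\frac{\psi(u)}{\psi(v)}\,\frac{v^{l'-1}}{u^{l}}\,\frac{du\,dv}{u-v},
\end{equation}
with integration over circles such that $\max(\alpha_0,a')<|v|<|u|<B$. The next lemma is an instance of Borodin's matching with Schur measures \cite{Bor}, which was applied to BBP transitions in \cite{AB}.

\begin{lem}\label{lemschur}
There is a random partition $\mu$ such that $\PP(\mu_1\leqslant l)=\det(1-\mathsf K)_{\ell^2(\{l+1,l+2,\dots\})}$. If $(\mu_1-c_n)/s_n$ converges to a continuous law, with $s_n\to\infty$, then $(\lambda_1'-c_n)/s_n$ has the same limit.
\end{lem}

\begin{proof}
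Let $F_y$ be the function associated with $\pi_y$ as in \eqref{cauchy}, and
\[
H(x)=\prod_{j\geqslant0}F_y(q^jx)=\prod_{j\geqslant0}(1-q^{j+1}x)^{-Nw_j}(1+\beta q^jx)^m .
\]
Let $\nu$ follow the Schur measure obtained by expanding $\prod_{t\leqslant n'}H(x_t)$ in Schur polynomials and setting all $x_t=1$. Its transpose $\mu$ follows the Schur measure with generating functions $(1+x)^{n'}$ and $1/H(-x)$. By Okounkov's formula \cite{Ok}, the points $\mu_j-j+1$ form a determinantal process. After multiplying the integration variables by $B$, its kernel is \eqref{kernel} up to conjugation.

The Macdonald difference operator with parameters $(\mathsf q,q)$ has eigenvalues $\prod_j(1+\zeta\mathsf q^{\lambda_j}q^{n'-j})$, and it depends on $\mathsf q$ only through the shifts $x_t\mapsto\mathsf qx_t$ \cite[VI.3--4]{Mac}. We apply it to $\prod F_y(x_t)$ with $\mathsf q=0$, and to $\prod H(x_t)$ with $\mathsf q=q$. Since $F_y(0)/F_y(x)=H(qx)/H(x)$, we get
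\[
\EE\prod_{\lambda_1'<j\leqslant n'}(1+\zeta q^{n'-j})=\EE\prod_{j\leqslant n'}(1+\zeta q^{\nu_j+n'-j}).
\]
The complement of $\{\nu_j+n'-j\}$ in $\Z_{\geqslant0}$ is $\{n'+j-1-\mu_j\}_{j\geqslant1}$. Dividing by $(-\zeta;q)_\infty$, with $\zeta=q^{l-n'}$, gives
\[
\EE\frac1{(-q^{l-\lambda_1'};q)_\infty}=\EE\prod_{j\geqslant1}\frac1{1+q^{l-\mu_j+j-1}}.
\]
The last product lies between $1/(-q^{l-\mu_1};q)_\infty$ and $1/(1+q^{l-\mu_1})$. Both bounds tend to $1$ as $l-\mu_1\to+\infty$ and to $0$ as $l-\mu_1\to-\infty$. Taking $l=\lfloor c_n+xs_n\rfloor$ concludes the proof.
\end{proof}

Let $\gamma(u)=\alpha/(u+\alpha)$ and
\begin{equation}\label{htilde}
\tilde h(u)=u\varphi'(u)=\frac u{1+u/B}+\sum_j\frac{w_j\alpha_j}{u+\alpha_j}=h(u)+\frac yN\gamma(u)+O(N/n).
\end{equation}
The estimate holds, with all derivatives, uniformly on compact subsets of $\{\Re u>0\}$, and the derivatives of $h$ are bounded there uniformly in $T$. So $\tilde h$ has a critical point $u_c=u_*+O(|y|/N+N/n)$, and since $N^2/n\to0$,
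\begin{equation}\label{centering}
N\tilde h(u_c)=Nh(u_*)+y\gamma(u_*)-\frac{y^2\gamma'(u_*)^2}{2Nh''(u_*)}+O(1).
\end{equation}
For $u_0$ in a compact subset of $(0,\infty)$, we put
\[
\Phi(u)=\varphi(u)-\varphi(u_0)-\tilde h(u_0)\log(u/u_0).
\]

\begin{lem}\label{lemcontours}
For every $\eta>0$ there is $c>0$ such that the following holds for $n$ large.
\begin{enumerate}
\item Let $\Gamma$ be the circle $|u+B|=u_0+B$. If $\tilde h'(u_0)\geqslant0$, then $\Re\Phi(u)\leqslant-c\log(2+|u|)$ for $u\in\Gamma$ with $|u-u_0|\geqslant\eta$.
\item On the circle $|v|=u_c$, the function $\Re\varphi$ is minimal at $u_c$, and exceeds this minimum by at least $c$ when $|v-u_c|\geqslant\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
1. We parametrize each half of $\Gamma$ by $r=|u|^2\geqslant u_0^2$. Then $|u-u_0|^2=(1+u_0/B)(r-u_0^2)$, and
\[
|u+\alpha_j|^2=c_j+(1-q^{j+1})r,\qquad c_j=\alpha_j(\alpha_j+2u_0+u_0^2/B)>0 .
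\]
It follows that
\[
2r\frac{d}{dr}\Re\Phi=\sum_j\frac{w_jc_j}{c_j+(1-q^{j+1})r}-\tilde h(u_0).
\]
At $r=u_0^2$ this equals $-u_0(1+u_0/B)\tilde h'(u_0)\leqslant0$. Every term decreases in $r$. Keeping only the decrease of the term $j_0$, the right-hand side is at most $-c(1-u_0^2/r)$, and we integrate.

2. For $v=u_ce^{i\vartheta}$ with $0<\vartheta<\pi$,
\[
\frac d{d\vartheta}\Re\varphi(v)=u_c\sin\vartheta\,\Big(\sum_j\frac{w_j\alpha_j}{|v+\alpha_j|^2}-\frac1{|1+v/B|^2}\Big).
\]
At $\vartheta=0$ the bracket equals $-\tilde h'(u_c)=0$. Every term of the sum increases with $\vartheta$, and the term $j_0$ increases by at least $c(1-\cos\vartheta)$. The subtracted term changes by $O((1-\cos\vartheta)/B)$. As $B\to\infty$, the bracket is at least $c(1-\cos\vartheta)/2$.
\end{proof}

In \eqref{kernel}, apart from $u=v$, the singularities in $u$ are $0$ and the points $-\alpha_j$, all inside $\Gamma$. The singularities in $v$ which must be enclosed are $0$ and the points $a'q^j$, $j\geqslant0$. The three regimes correspond to the position of $a'$ relative to $u_c$.

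\subsection{Case $a<u_*$, Tracy--Widom fluctuations}\label{secTW}

We take $u_0=u_c$. If $m=0$ or $\limsup a/u_*<1$, we can move $u$ to $\Gamma$ and $v$ to the circle $|v|=u_c$, with the following modification near $u_c$. In the variable $\zeta=\log(u/u_c)$ we have
\[
\Phi=\tilde\sigma^3\zeta^3/3+O(|\zeta|^4),\qquad\tilde\sigma=\sigma+o(1).
\]
Fix a small $\eta$. Inside $|\zeta|\leqslant\eta$ we use the rays of arguments $\pm\pi/3$ for $u$ and $\pm2\pi/3$ for $v$. We join them to the two circles by arcs of $|\zeta|=\eta$.

On these arcs $\Re\Phi\leqslant-c$ for $u$ and $\Re\Phi\geqslant c$ for $v$. Indeed, the circles meet $|\zeta|=\eta$ at arguments $\pm\pi/2+O(\eta)$, where Lemma \ref{lemcontours} applies. For arguments in $[5\pi/12,7\pi/12]$ the function $\Re\Phi$ increases with the argument. On the rest of the upper arcs the cubic term dominates and has the required sign, and the lower arcs are symmetric.

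Let $s=\sigma N^{1/3}$ and make the change of variables
\[
u=u_ce^{Z/s},\quad v=u_ce^{W/s},\quad l=N\tilde h(u_c)+sx_1,\quad l'=N\tilde h(u_c)+sx_2 .
\]
We move the tip of the contour for $u$ so that $\Re Z\geqslant1$ on all of it, while $\Re W\leqslant0$. After conjugation by $u_c^{\,l-l'}$, the integrand of $s\mathsf K(l,l')$ converges pointwise to that of the Airy kernel, because $\psi(u)/\psi(v)\to1$.

Let $x_1,x_2$ be bounded below. Along the rays, the integrand is dominated by $Ce^{-x_1-c|Z|^3-c|W|^3}$. By Lemma \ref{lemcontours}, the other parts of the contours contribute $O(e^{-cN-x_1})$; the factor $(2+|u|)^{-cN}$ controls the length of $\Gamma$. So $s\mathsf K$ converges locally uniformly to the Airy kernel and is $O(e^{-x_1})$. Hadamard's inequality gives convergence of the Fredholm determinants. By Lemma \ref{lemschur}, for every sequence $y=O(N^{2/3})$,
\begin{equation}\label{TWy}
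\PP\big(\lambda_1'\leqslant N\tilde h(u_c)+x\sigma N^{1/3}\big)\longrightarrow F_{\rm GUE}(x).
\end{equation}
With $y=0$ and \eqref{centering}, this is the first statement of Theorem \ref{main}.

\subsection{Case $a\approx u_*$, critical window}

Here $y=0$ and $s\log(a'/u_c)\to b$. We use the same contours, except that their tips are moved so that the contour for $W$ passes through $|b|+1$, with $\Re W\leqslant|b|+1$ and $\Re Z\geqslant|b|+2$ everywhere. All the poles $a'q^j$ are then enclosed. Only the factor $(1-a'/u)^m$ of $\psi$ vanishes near $u_c$, so
\[
\frac{\psi(u)}{\psi(v)}\longrightarrow\Big(\frac{Z-b}{W-b}\Big)^m .
\]
This ratio is $O((1+|Z|)^m)$ near $u_c$ and $O(N^{m/3})$ elsewhere. The previous bounds thus remain valid after a further conjugation by $e^{(|b|+1)(x_1-x_2)}$. The limiting kernel is $\mathsf K_{m,b}$, and Lemma \ref{lemschur} gives the second case of Theorem \ref{main}.

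\subsection{Case $a>u_*$, finite GUE fluctuations}

Here $y=0$ and we take $u_0=a'$, so that $\tilde h'(u_0)\geqslant c$. Let $s=\sqrt{ah'(a)N}$ and make the change of variables of Section \ref{secTW} with $a'$ in place of $u_c$. Then $N\Phi\to Z^2/2$ and $\psi(u)/\psi(v)\to(Z/W)^m$.

For $u$ we use $\Gamma$, replaced in a small neighbourhood of $a'$ by a segment of $\Re Z=2$ and two horizontal segments joining it to $\Gamma$. On these segments the quadratic term of $\Phi$ dominates. We split the contour for $v$ into the circle $|W|=1$ and a curve $\mathcal C$ enclosing $0$ and the poles $a'q^j$, $j\geqslant1$.

Since $u\Phi'(u)=\tilde h(u)-\tilde h(a')<0$ on $[u_c,a')$, we have $\Phi\geqslant c$ on the segment $[u_c,\max(u_c,qa')]$. By Lemma \ref{lemcontours}, $\Re\Phi\geqslant\Phi(u_c)\geqslant c$ on the circle $|v|=u_c$. We take for $\mathcal C$ the boundary of a thin neighbourhood of the union of this segment and the disc $|v|\leqslant u_c$. The functions $e^{-\Re\Phi}$ are equicontinuous on compact annuli, so the thickness can be chosen independently of $n$, with $\Re\Phi\geqslant c/2$ and $|v|<a'$ on $\mathcal C$. The contribution of $\mathcal C$ is then $O(e^{-cN/4-x_1})$ for $x_1,x_2$ bounded below, also after conjugation by $e^{x_1-x_2}$.

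The contribution of $|W|=1$ to $s\mathsf K$ converges to the Hermite kernel \eqref{hermite}, and is $O(e^{-x_1})$ after the same conjugation. Since $N\tilde h(a')=Nh(a)+o(1)$, Hadamard's inequality and Lemma \ref{lemschur} give the third case of Theorem \ref{main}.

\subsection{Joint law of the ranks}\label{secairy}

Consider random integer-valued curves $\mathsf L_1\geqslant\mathsf L_2\geqslant\cdots$ on $\{-N,\dots,N\}$, with steps in $\{-1,0\}$. They have the \emph{Hall--Littlewood Gibbs property} \cite{CD} if the conditional law of finitely many top curves on an interval, given the rest, is as follows. It is the uniform law on ordered configurations, reweighted by a factor $1-q^\Delta$ for each step at which a gap between consecutive curves goes from $\Delta$ to $\Delta-1$.

We use the following special case of the tightness and convergence theorems of Aggarwal, Corwin and Hegde \cite[Section 3, under Assumptions 1--3]{ACH}; see also the characterization \cite{AH} of the limit.

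\begin{theorem}[\cite{ACH}]\label{thmACH}
Consider a sequence of such ensembles with $N\to\infty$ and $q$ fixed. Let $\gamma_0\in(0,1)$, $\sigma_0>0$ and $\kappa_0=2\sigma_0^2/(\gamma_0(1-\gamma_0))$. Assume that for every $x\in\R$, with $y=\lfloor\kappa_0xN^{2/3}\rfloor$,
\[
\frac{\mathsf L_1(y)+(1-\gamma_0)y}{\sigma_0N^{1/3}}+x^2
\]
converges in law to $F_{\rm GUE}$. Then the rescaled ensemble converges to the parabolic Airy line ensemble. In particular, for every $k$, the vector $(\mathsf L_j(0)/(\sigma_0N^{1/3}))_{j\leqslant k}$ converges to the $k$ largest points of the Airy point process.
\end{theorem}

The curves obtained by varying the size of the matrices have a slope tending to a degenerate value, so we vary $y$ instead. Consider the ascending Hall--Littlewood process $(\lambda^{(y)})_{|y|\leqslant N}$ with weight
\[
P_{\lambda^{(-N)}}(\pi_{-N})\prod_{y=-N+1}^NP_{\lambda^{(y)}/\lambda^{(y-1)}}(q^{j_0+1})\;Q_{\lambda^{(N)}}(1^{n'}).
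\]
By the branching rule and the skew Cauchy identity, $\lambda^{(y)}$ has law proportional to $P_\lambda(1^{n'})Q_\lambda(\pi_y)$. A one-variable function $P_{\lambda/\mu}(x)$ vanishes unless $\lambda'_j-\mu'_j\in\{0,1\}$ for all $j$. In that case it equals $x^{|\lambda|-|\mu|}\prod(1-q^{\mu'_j-\mu'_{j+1}})$, where the product is over the gaps which decrease \cite[III.5]{Mac}. Hence, as in \cite{CD}, the curves
\[
\mathsf L_j(y)=(\lambda^{(y)})_j'-y-\lfloor Nh(u_*)\rfloor
\]
have the Hall--Littlewood Gibbs property.

Under \eqref{phase} we can choose $j_0$ such that $\alpha=p^\theta+o(N^{-1/3})$. Then
\[
h'(u)=1-\sum_{j\in\Z}\frac{p^{\theta+j}}{(u+p^{\theta+j})^2}+o(N^{-1/3}),
\]
locally uniformly and with derivatives. So $u_*$, $\gamma(u_*)$ and $\sigma$ are within $o(N^{-1/3})$ of constants. We call the last two $\gamma_0$ and $\sigma_0$. Since $u\gamma'=-\gamma(1-\gamma)$ and $u_*^2h''(u_*)=2\sigma^3$,
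\[
\frac{\kappa_0^2\,\gamma'(u_*)^2}{2h''(u_*)}\longrightarrow\frac{4\sigma_0^4}{4\sigma_0^3}=\sigma_0 .
\]
The hypothesis of Theorem \ref{thmACH} now follows from \eqref{centering} and \eqref{TWy}. The partition $\lambda^{(0)}$ is distributed as the type of the Haar cokernel $G'$, and $(r_1,\dots,r_k)$ is a function of $G/p^kG$. Theorem \ref{comparison} therefore gives the joint convergence, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
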